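# ON RANDOM TOMOGRAPHY WITHOUT A MIXTURE MODEL: IDENTIFIABILITY AND OPTIMAL RATES

Claude

*Autonomous unpublished manuscript*

We study the recovery of a compactly supported probability measure on $\mathbb R^3$ from $N$ noisy planar projections in random, unobserved directions. We prove that the set of projections determines every such measure up to an orthogonal transformation. We also find all pairs of distinct shapes whose projection laws are not mutually singular. Such pairs exist, contrary to a theorem of Panaretos, and they form three explicit families. We then construct an estimator that is uniformly consistent over all measures on a ball, at a fixed noise level and with an unknown orientation law that is bounded below. For isotropic orientations its Wasserstein risk is $O(\log\log N/\log N)$ at every measure. This order is locally minimax at every bounded density outside the three families, whether or not the orientation law is known.

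## 1. Introduction.

In single particle electron microscopy, many copies of a molecule are imaged in orientations that cannot be observed. Only the *shape* of the molecule, its orbit under $\mathsf O(3)$, can be recovered from such data. Panaretos [16] gave this problem a statistical formulation. His Theorem 3.1 asserts that distinct shapes induce mutually singular laws of projections. He then estimates the shape consistently when the density is a finite radial mixture with distinct weights, the orientations are isotropic, and the noise averages out within each image (see also Panaretos and Konis [17]).

Other uniqueness results concern generic objects. Methods based on the moments of the object go back to Goncharov [11], and were developed by Lamberg [15] and Kurlberg and Zickert [14]. Elbau and Schmutz [8] treat objects in continuous rotation. The statistical theory, which follows Kam [12], concerns finite-dimensional models (Bandeira et al. [3] and Fan et al. [10]). Balanov et al. [2] recently showed that three moments of the images determine a generic volume in a band-limited shell model. Kileel et al. [13] allow an unknown orientation law when a second, isotropic data set is available.

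In this paper we assume neither genericity nor a finite-dimensional model. The singularity theorem of [16] turns out to be false, already for two solid ellipsoids. Theorem 3.1 below replaces it by a necessary and sufficient condition, and Theorem 3.2 shows that identifiability nevertheless holds without exception. Theorems 4.1 and 4.2 give a uniformly consistent nonparametric estimator and matching upper and lower rates. The upper rate is locally uniform away from the exceptional shapes. We do not prove that it holds with a single constant over all shapes.

Some of our tools are borrowed. Differentiating a projection in its orientation underlies the infinitesimal common line method (see [8]). Denoised moments and lower bounds by moment matching are used for Gaussian mixtures by Wu and Yang [19], and for alignment problems by Bandeira, Niles-Weed and Rigollet [4]. Logarithmic rates for randomly shifted curves appear in Bontemps and Gadat [7].

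Section 2 sets up the model. Identifiability is treated in Section 3 and estimation in Section 4. Section 5 contains two examples, and Section 6 some closing remarks.

## 2. Projections and moment sequences.

Let $\mathcal P$ be the compact space of probability measures on the closed unit ball $\Delta_3$. Let $V$ be the set of $3\times2$ matrices with orthonormal columns. Appending the cross product of the columns identifies $A\in V$ with $\bar A\in\mathsf{SO}(3)$, and we write $\Psi$ for normalized Haar measure. The *projection* $\Pi\{\mu\}(A)$ of $\mu\in\mathcal P$ is its image under $x\mapsto A^\top x$. We compare shapes by
$$\operatorname{dist}(\mu,\mu')=\min_{R\in\mathsf O(3)}W_1(R\mu,\mu'),$$
where $W_1$ is the Wasserstein distance.

The measure $\mu$ is determined by its *moment sequence*
$$F_k(\xi)=\int\langle\xi,x\rangle^k\,\mu(dx),\qquad k\ge1,$$
and its projection has moment sequence $F\circ A=(F_k\circ A)_k$.

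More generally, a *sequence* is any family $F=(F_k)$ of real forms on $\mathbb R^3$, with $F_k$ zero or of degree $k$. Truncated sequences and single forms are included. We call $F\circ A$ a *slice*, write $S_F$ for the set of slices, and write $P_F$ for the law of $F\circ A$ when $A\sim\Psi$. Sequences $F,G$ are *congruent* if $F=G\circ R$ for some $R\in\mathsf O(3)$.

Given $F$ and $G$, Hilbert's basis theorem provides an $m$ such that two members of $S_F\cup S_G$ coincide once their first $m$ terms do. Comparisons of $P_F$ with $P_G$ therefore reduce to finite sequences.

We use the standard theory of semialgebraic sets (Bochnak, Coste and Roy [6]). This includes the Łojasiewicz inequality: if $e,h$ are continuous semialgebraic functions on a compact set, and $h$ vanishes wherever $e$ does, then $|h|\le C|e|^\tau$ for some $C,\tau>0$.

LEMMA 2.1. *Let $F$ be a finite sequence and $r$ the maximal rank of $A\mapsto F\circ A$. Then $S_F$ has dimension $r$, and $P_F$ is equivalent to $r$-dimensional Hausdorff measure on $S_F$.*

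PROOF. The rank is less than $r$ only on a proper algebraic subset of $V$. This set is null, and its image has dimension less than $r$. Elsewhere the map is locally a submersion onto an $r$-dimensional manifold. □

## 3. Identifiability of shape.

The exceptional shapes are described by a linear condition.

DEFINITION 3.1. A sequence $F$ is *degenerate* if there is a real $3\times3$ matrix $T$, not a multiple of the identity, such that $\langle\xi\times T\xi,\nabla F_k(\xi)\rangle\equiv0$ for all $k$. A measure is degenerate if its moment sequence is.

A *basic form* is a form of one of the following types.

* **Type I:** a nonzero linear form.
* **Type II:** a quadratic form with eigenvalues $\lambda_1<\lambda_2<\lambda_3$.
* **Type III$(a,b)$:** a product $\ell_1^a\ell_2^b$, with $\ell_1,\ell_2$ independent real linear forms and $a>b\ge1$ coprime.

We write $F=\Phi(p)$ if there are real polynomials $\Phi_k$ with $F_k=\Phi_k(p)$ on $\mathbb S^2$ for all $k$.

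PROPOSITION 3.1 (Normal forms). *A sequence $F$ is degenerate if and only if $F=\Phi(p)$ for a basic form $p$.*

For example, $F$ is nondegenerate if $F_2$ has distinct eigenvalues and some odd moment is nonzero. Indeed, the first condition leaves only type II, and the second excludes it.

THEOREM 3.1 (Singularity). *Let $F,G$ be noncongruent. Then $P_F$ and $P_G$ fail to be mutually singular if and only if*
$$F=\Phi(p),\qquad G=\Phi(q)$$
*with the same $\Phi$ and with basic forms $p,q$ of the same type. In type II it is further required that the eigenvalues $\lambda_i$ of $p$ and $\lambda_i'$ of $q$ satisfy*
$$(\lambda_i,\lambda_{i+1})\cap(\lambda'_i,\lambda'_{i+1})\ne\varnothing,\qquad i=1,2.\tag{3.1}$$

THEOREM 3.2 (Identifiability). *If $S_F=S_G$, then $F$ and $G$ are congruent. In particular, the law of a random projection determines the shape of every $\mu\in\mathcal P$, even if the orientation law is unknown apart from having full support.*

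We first prove the proposition, and then two lemmas on which the theorems rest.

PROOF OF PROPOSITION 3.1. For sufficiency, take $T\xi$ to be $p\nabla p$, $\nabla p$ or $a\ell_2\nabla\ell_1+b\ell_1\nabla\ell_2$, according to the type.

For necessity, the $F_k$ are first integrals of the vector field $X=\xi\times T\xi$ on $\mathbb S^2$, and we may assume that one of them is nonconstant. Write $\xi=(x,y,z)$. If some $T-\lambda I$ has rank one, then $X$ is a linear form times a rotation field. The $F_k$ are then axially symmetric, which is type I. Otherwise $X$ has finitely many zeros, namely the unit eigenvectors of $T$.

Suppose that $T$ is symmetric. We may take it diagonal with distinct entries, and we put $p=\langle\xi,T\xi\rangle$. A polynomial that is even in each coordinate is, on the sphere, a polynomial in $p$ and $x^2$. Since $Xp=0$ and $X(x^2)\not\equiv0$, it is a first integral only if it is a polynomial in $p$. Sign changes of the coordinates send $X$ to $\pm X$, so each parity component of a first integral is again a first integral. The square of a component that is odd in some coordinate is a polynomial in $p$ vanishing on a coordinate circle. As $p$ is nonconstant on that circle, the component is zero. This gives type II.

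Suppose now that $(T-T^\top)\xi=\omega\times\xi$ with $\omega\neq0$. Let $v$ be a unit eigenvector with eigenvalue $\lambda$, let $\lambda',\lambda''$ be the other eigenvalues, and let $T_v$ be the compression of $T$ to $v^\perp$. The linearization of $X$ at $v$ is $T_v-\lambda I$ followed by a quarter turn. Its determinant is $(\lambda'-\lambda)(\lambda''-\lambda)$. Its trace vanishes exactly when $T_v$ is symmetric, that is, when $\omega\perp v$. A nonconstant polynomial first integral rules out sinks and sources. Hence
$$(\lambda'-\lambda)(\lambda''-\lambda)>0\quad\Longrightarrow\quad T_v\text{ is symmetric and }\omega\perp v.\tag{3.2}$$
This excludes nonreal eigenvalues. It also excludes $\lambda'=\lambda''\ne\lambda$, since $T-\lambda'I$ would then have rank one.

If $\lambda$ is a triple eigenvalue, suitable orthonormal coordinates give $(T-\lambda I)\xi=(\alpha y+\beta z,\gamma z,0)$ with $\alpha\gamma\ne0$. Along the flow $\dot x=-\gamma z^2$, so a periodic orbit must lie in $\{z=0\}$. There $\dot z=-\alpha y^2$, so no periodic orbit exists. This is impossible, because generic level curves of a first integral are periodic orbits.

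Thus $T$ has eigenvalues $\lambda_1<\lambda_2<\lambda_3$. By (3.2), the two extreme eigenvectors span $\omega^\perp$, so $T\omega=T^\top\omega=\lambda_2\omega$. Taking $\omega$ along the $z$-axis, we have $(T-\lambda_2I)\xi=(t_1,t_2,0)$ with $t_1,t_2$ linear in $(x,y)$. Hence $(\dot x,\dot y)=zY$, where the linear field $Y=(-t_2,t_1)$ has negative determinant and nonzero trace. Choose independent linear forms with $Y\ell_i=c_i\ell_i$, so that $c_1c_2<0$ and $c_1+c_2\ne0$.

Write a first integral as $P_0(x,y)+zP_1(x,y)$. Comparing the two hemispheres shows that $Y$ annihilates $P_0$ and $(1-x^2-y^2)P_1^2$. Both are therefore combinations of monomials $\ell_1^i\ell_2^j$ with $ic_1+jc_2=0$. Since a nonconstant first integral exists, these monomials are the powers of a single form $p$ of type III. The second polynomial vanishes on the unit circle, where $p$ is nonconstant, so $P_1=0$. □

LEMMA 3.1 (Rigidity). *Let $F$ be nondegenerate.*

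(a) *The map $A\mapsto F\circ A$ is an immersion off a proper algebraic subset of $V$.*

(b) *If $B$ is a smooth map from a connected open set $U\subset V$ to $V$ with $F\circ A=G\circ B(A)$, then $B(A)=RA$ and $F=G\circ R$ for some $R\in\mathsf O(3)$.*

(c) *If $\Psi\{A:F\circ A\in S_G\}>0$, then $F$ and $G$ are congruent.*

PROOF. Identify $\mathbb R^2$ with $\mathbb R^2\times\{0\}$, and put
$$LF_k=\xi\times\nabla F_k,\qquad u_k(x)=\bar A^\top(LF_k)(Ax).$$
Then $u_k(x)\perp x$. If $\bar A$ moves with angular velocity $\omega$ in its own frame, the derivative of $F_k(Ax)$ is $\langle\omega,u_k(x)\rangle$.

We claim that the following cannot happen:

($*$) for every $A$ in a nonempty open set, there is a nonzero vector $Y_A(x)$ of binary forms of degree one or two with $u_k\times Y_A\equiv0$ for all $k$.

Suppose that ($*$) holds. Some $LF_j$ is nonzero. Write it as $eX$, where $e$ is a form and the components of $X$ are coprime. These components have finitely many common zeros in the complex projective plane, so for almost every $A$ the components of $X\circ A$ are coprime as well. For such $A$, the vector $Y_A$ is a polynomial multiple of $\bar A^\top X\circ A$. Thus $\deg X\le2$, and $LF_k\times X\equiv0$ for all $k$. Since $X\perp\xi$, it follows that $X\perp\nabla F_k$. After multiplying by a linear form if necessary, $X$ is a nonzero quadratic field orthogonal to $\xi$, hence of the form $\xi\times T\xi$. This contradicts nondegeneracy.

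(a) If the map were nowhere an immersion, each $A$ would admit $\omega\neq0$ orthogonal to all $u_k(x)$. Then $Y_A=x\times\omega$ would satisfy ($*$). So it is an immersion somewhere, and hence off a proper algebraic set.

(b) Let $J$ be the matrix of $dB$ in the moving frames, and let $u_k'$ be defined from $G$ and $B(A)$. Differentiation gives $u_k=J^\top u_k'$. At immersion points the vectors $u_k(x)$ span $\mathbb R^3$, so $J$ is invertible and the $u_k'(x)$ span $\mathbb R^3$ too. Now $u_k(x)$ is orthogonal to both $x$ and $J^{-1}x$. As ($*$) fails, $x\times J^{-1}x\equiv0$. Hence $J$ acts on $\mathbb R^2$ as a scalar $\lambda$.

Both $\langle e_3,u_k\rangle$ and $\langle e_3,u'_k\rangle$ equal the angular derivative of the common slice. Therefore $\langle Je_3-e_3,u_k'\rangle=0$, and $Je_3=e_3$. By continuity, $J=\operatorname{diag}(\lambda,\lambda,1)$ throughout $U$.

The left-invariant forms on $\mathsf{SO}(3)$ satisfy $d\vartheta_3=-\vartheta_1\wedge\vartheta_2$. Pulling this back by $B$ gives $\lambda^2=1$. If $\lambda=1$, then $B$ preserves these forms and is a left translation. If $\lambda=-1$, the same is true of $-B$. Thus $B(A)=RA$, and $F=G\circ R$ on an open set, hence everywhere.

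(c) The set in question is semialgebraic, so it has interior. A semialgebraic choice of $B(A)$ is smooth on a smaller open set, and (b) applies. □

LEMMA 3.2 (Matching). *Let $F=\Phi(p)$ and $G=\Lambda(q)$, with $p,q$ basic and some $\Phi_k$ nonconstant. There are null sets $\mathcal Z,\mathcal Z'\subset V$ with the following property. If $A\notin\mathcal Z$, $B\notin\mathcal Z'$ and $F\circ A=G\circ B$, then on the unit circle*
$$q\circ B=\alpha\,(p\circ A)+\beta$$
*for real $\alpha\neq0$ and $\beta$. Moreover, $p$ and $q$ have the same type, $\beta=0$ unless that type is II, and $\Lambda_k(\alpha s+\beta)\equiv\Phi_k(s)$ for all $k$.*

PROOF. Regard $P=p\circ A$ and $Q=q\circ B$ as Laurent polynomials in $\zeta=e^{i\varphi}$. Off null sets, they have poles of orders $\deg p$ and $\deg q$ at both $0$ and $\infty$. Fix $k$ with $\Phi_k$ nonconstant. The pair $(P,Q)$ maps the Riemann sphere into one of the finitely many components of the curve $\Phi_k(s)=\Lambda_k(t)$. It lifts to the normalization of that component, which must be a sphere. Hence
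$$P=s\circ g,\qquad Q=t\circ g,$$
where $g$ is rational and $(s,t)$ belongs to a fixed finite list of pairs of nonconstant rational functions. Let $E\subset\mathbb C$ be the finite set consisting of their critical values and of the values of each $s$ at the zeros of its partner $t$.

The set $S_p$ has full dimension in the cone of binary forms that are linear, quadratic, or of the form $l_1^al_2^b$ with $l_i$ linear, according to the type. (This is verified in the next proof.) Each ray of the cone contains only finitely many forms with a nonzero critical value in $E$. By Lemma 2.1, for almost every $A$ the function $P$ has no such critical value. Also, for almost every $A$, zero is a critical value of $P$ only in type III, and then the zeros of $P$ have orders exactly $a$ and $b$. The same holds for $Q$.

Every critical value of $s$ is a critical value of $P$, so it belongs to $\{0,\infty\}$. By the Riemann–Hurwitz formula, $s$ is the $j$th power of a Möbius map. If $j\ge2$, then $p$ has type III and $j$ divides both $a$ and $b$, which is impossible. So $s$ has degree one, and likewise $t$.

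Thus $Q$ is a Möbius function of $P$. It is affine because the poles agree, and it is real because $P,Q$ are real on the circle. Hence $\deg p=\deg q$. In type I, averaging over the circle gives $\beta=0$. In type III, $-\beta/\alpha$ is a critical value of $P$ lying in $E$, so $\beta=0$, and the orders of the zeros show that the exponents agree. The last assertion holds because $P$ is nonconstant. □

PROOF OF THEOREM 3.1. We first describe $S_p$.

In type I it is a disc centered at zero. In type II it consists of the binary quadratic forms with ordered eigenvalues in $[\lambda_1,\lambda_2]\times[\lambda_2,\lambda_3]$, by the interlacing theorem and its converse (Fan and Pall [9]).

In type III, write $\ell_i=\langle w_i,\cdot\rangle$. The map
$$A\mapsto\bigl(|A^\top w_2|^{b/a}A^\top w_1,\ A^\top w_2/|A^\top w_2|\bigr)\in\mathbb R^2\times\mathbb S^1$$
is a local diffeomorphism wherever $A^\top w_1=0$, and it commutes with rotations of the plane. So $S_p$ contains all forms $l_1^al_2^b$ with $l_2$ of unit length and $l_1$ sufficiently small.

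Under the stated conditions, $S_p\cap S_q$ therefore has full dimension. By Lemma 2.1, $P_p$ and $P_q$ are not mutually singular, and neither are their images $P_F,P_G$ under $\Phi$.

Conversely, suppose that $P_F,P_G$ are not mutually singular. By Lemma 3.1(c) both sequences are degenerate, say $F=\Phi(p)$ and $G=\Lambda(q)$. If all $\Phi_k$ were constant, $P_F$ would be a point mass. Then $G\circ B$ would equal that point for a set of $B$ of positive measure, forcing $G=F$. So Lemma 3.2 applies.

In type II, enlarge $\mathcal Z,\mathcal Z'$ by the null sets on which interlacing is not strict. Since the laws are not mutually singular, some $A\notin\mathcal Z$ and $B\notin\mathcal Z'$ satisfy $F\circ A=G\circ B$. Replacing $q$ by $(q-\beta|\xi|^2)/\alpha$ gives $G=\Phi(q)$ and $p\circ A=q\circ B$. In type II the eigenvalues of this common slice witness (3.1). □

PROOF OF THEOREM 3.2. By Lemma 2.1, $P_F$ and $P_G$ are equivalent. If $F,G$ are not congruent, Theorem 3.1 gives $F=\Phi(p)$ and $G=\Phi(q)$, with some $\Phi_k$ nonconstant.

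Apply Lemma 3.2 with $\Lambda=\Phi$. Each affine map that occurs leaves all $\Phi_k$ invariant. A nonconstant real polynomial has at most one real affine symmetry besides the identity, and that is a reflection. Let $\iota$ be this reflection if it occurs, and the identity otherwise. By equivalence of the laws, almost every $A$ is matched with some $B\notin\mathcal Z'$, and vice versa. Taking closures, we get
$$S_p\cup S_{\iota p}=S_q\cup S_{\iota q}.\tag{3.3}$$
Since $G=\Phi(\iota q)$ as well, it suffices to show that $p$ is congruent to $q$ or to $\iota q$.

In types I and III we have $\iota p=\pm p$. The top Fourier coefficient of $p\circ A$ has modulus proportional to $|A^\top\nabla p|$ in type I, and to $|A^\top w_1|^a|A^\top w_2|^b$ in type III. It is largest exactly when the plane of $A$ contains the vectors involved, and then $p=(p\circ A)\circ A^\top$. Taking such an extremal member of (3.3) proves the claim.

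In type II, consider the slices with the largest gap between their eigenvalues. They show that, after replacing $q$ by $\iota q$ if necessary, $\lambda_1=\lambda_1'$ and $\lambda_3=\lambda_3'$. If $\iota$ is the identity, (3.3) gives $\lambda_2=\lambda_2'$. Otherwise, shift the variable so that $\iota(s)=-s$.

If $\lambda_1=-\lambda_3$, the slices with equal eigenvalues give $\lambda_2'=\pm\lambda_2$, which suffices. If not, change the signs of both forms if necessary so that $\lambda_3>-\lambda_1$. Slices with top eigenvalue $\lambda_3$ then come only from $p$ and $q$. Their lower eigenvalues fill $[\lambda_1,\lambda_2]$ and $[\lambda_1,\lambda_2']$ respectively, so $\lambda_2=\lambda_2'$.

The final assertion follows because the law of $F\circ A$ has support $S_F$ whenever the law of $A$ has full support. □

For a nondegenerate measure, Lemma 3.1(c) gives more. Any absolutely continuous orientation law identifies its shape, however small the support of that law.

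## 4. Nonparametric inversion.

We observe
$$Y_i=\Pi\{\mu\}(A_i)+\sigma Z_i,\qquad i=1,\dots,N.$$
The $Z_i$ are independent Gaussian white noises on the unit disc, and $\sigma>0$ is known and fixed. The unobserved $A_i$ are i.i.d. and independent of the noise. Their law is an unknown member of $\mathcal N_\kappa=\{\nu:\nu\ge\kappa\Psi\}$, where $\kappa\in(0,1]$ is given. The isotropic case is $\kappa=1$. Throughout, $r_N=\log\log N/\log N$.

4.1. *A minimum distance estimator.* For a multi-index $\alpha\in\mathbb N^2$, define the *feature*
$$X_\alpha(\mu,A)=\int(A^\top x)^\alpha\,\mu(dx)\in[-1,1].$$
Let $\Gamma_n$ be the set of tuples $\gamma=(\alpha_1,\dots,\alpha_l)$ with $l\le n$ and $1\le|\alpha_j|\le n$. Put
$$\mathsf M_\gamma(\mu,\nu)=\int\prod_jX_{\alpha_j}(\mu,A)\,\nu(dA),$$
$$\widehat{\mathsf M}_\gamma=\frac1N\sum_{i=1}^N\mathbb E'\prod_j\langle Y_i+\sqrt{-1}\,\sigma Z',y^{\alpha_j}\rangle,$$
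where $\mathbb E'$ averages over an auxiliary white noise $Z'$. With $n=\max\{1,\lfloor1/(20r_N)\rfloor\}$, let $(\hat\mu,\hat\nu)$ be a measurable minimizer of the continuous function
$$(\mu',\nu')\mapsto\max_{\gamma\in\Gamma_n}|\widehat{\mathsf M}_\gamma-\mathsf M_\gamma(\mu',\nu')|\tag{4.1}$$
over the compact set $\mathcal P\times\mathcal N_\kappa$. Write $\mathcal R_N(\mu,\nu)=\mathbb E\operatorname{dist}(\hat\mu,\mu)$.

THEOREM 4.1 (Consistency and rates).

(i) $\sup_{\mathcal P\times\mathcal N_\kappa}\mathcal R_N\to0$.

(ii) *If $\mathcal K\subset\mathcal P$ is a compact set of nondegenerate measures, then* $\sup_{\mathcal K\times\mathcal N_\kappa}\mathcal R_N=O(r_N)$.

(iii) *If $\kappa=1$, then $\mathcal R_N(\mu,\Psi)=O(r_N)$ for every $\mu\in\mathcal P$.*

The proof uses one quoted result and two lemmas. The quoted result is due to Vessella [18]; see also Theorem 4 of Apraiz et al. [1]. It is stated there for Euclidean balls, and a finite chain of charts gives the following form.

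PROPOSITION 4.1 (Propagation of smallness). *Let $U$ be $V$ or a closed coordinate ball in $V$, let $\Omega$ be a complex neighborhood of $U$, and let $c>0$. There are $C>0$ and $\tau\in(0,1)$ with the following property. If $u$ is holomorphic with $|u|\le b$ on $\Omega$, and $|u|\le\eta$ on a subset of $U$ of measure at least $c$, then $|u|\le Cb^{1-\tau}\eta^\tau$ on $U$.*

Below, $F$ and $G$ are the moment sequences of $\mu$ and $\mu'$. The *size* of a polynomial is the sum of the moduli of its coefficients. Constants $C,c>0$ may change from line to line.

LEMMA 4.1. *If $|F_k-G_k|\le\eta$ on $\mathbb S^2$ for all $k\le L$, then $W_1(\mu,\mu')\le C/L+C^L\eta$.*

PROOF. A polynomial of degree at most $L$ that is bounded by one on $[-1,1]^3$ has size at most $C^L$, as one sees by expanding it in Chebyshev polynomials. Applied to $F_k-G_k$, this shows that the moments of order at most $L$ differ by at most $C^L\eta$. By Jackson's theorem, a 1-Lipschitz function vanishing at zero is within $C/L$ of a polynomial of degree at most $L$ on the cube. That polynomial has size at most $C^L$, and Kantorovich duality finishes the proof. □

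The next lemma uses finitely many low-order features as local coordinates in which to compare all the others. Write
$$D_n=\max_{\gamma\in\Gamma_n}|\mathsf M_\gamma(\mu,\nu)-\mathsf M_\gamma(\mu',\nu')|.$$
Fix $m$. Let $\theta,\theta'$ be the vectors of moments of $\mu,\mu'$ of order at most $m$, identified with the truncated sequences. Put
$$x(\theta,A)=(X_\alpha(\mu,A))_{1\le|\alpha|\le m}\in[-1,1]^K.$$
Fix a point $x_0$ of this cube and a linear map $\pi:\mathbb R^K\to\mathbb R^r$, and set $y(x)=\pi(x-x_0)$. Fix $\varrho>0$ such that $|y(x)|_\infty\le1$ whenever $|x-x_0|\le\varrho$.

Consider matrix-valued holomorphic maps $a_1,\dots,a_s$ on the polydisc $\{|y|_\infty<4\}$, bounded by $b$ and sending real points into $V$. We say that they *cover* $\mu$ if
$$|x(\theta,A)-x_0|\le\varrho\quad\Longrightarrow\quad F\circ A=F\circ a_j\bigl(y(x(\theta,A))\bigr)\text{ for some }j.$$

LEMMA 4.2 (Localization). *There is $\varrho'\in(0,\varrho)$, depending only on $K,x_0,\pi,\varrho,s,b$, with the following property. For each closed coordinate ball $U\subset V$ there are $C,c>0$, depending only on these data, $U$ and $\kappa$, such that if*

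* *$a_1,\dots,a_s$ cover $\mu$, and $\nu,\nu'\in\mathcal N_\kappa$;*
* *$|x(\theta',A)-x_0|\le\varrho'$ for all $A\in U$;*
* *$m\le L\le d\le n/C$ and $D_n\le C^{-n}$,*

*then for some $j$ the map $B(A)=a_j(y(x(\theta',A)))$ satisfies*
$$|X_\alpha(\mu',A)-X_\alpha(\mu,B(A))|\le C^Le^{-cd},\qquad A\in U,\ |\alpha|\le L.$$

PROOF. For $|\alpha|\le L$, the function $\Xi_{j,\alpha}(y)=X_\alpha(\mu,a_j(y))$ is holomorphic and bounded by $C^L$. Its Taylor polynomial $T_{j,\alpha}$ of degree $d$ approximates it to within $C^L2^{-d}$ on $\{|y|_\infty\le1\}$. Define polynomials in the features by
$$g_j=\sum_{|\alpha|\le L}\bigl(X_\alpha-T_{j,\alpha}(y(x))\bigr)^2,\qquad\chi=1-\frac{|x-x_0|^2}{4K}.$$
When all features lie in $[-1,1]$, we have $0\le\chi\le1$ and $\prod_jg_j\le C_1^d$. Choose an integer $C_2$ such that $C_1\chi^{C_2}\le1/4$ whenever $|x-x_0|>\varrho$. Then choose $\varrho'$ such that $\chi^{C_2}\ge1/2$ whenever $|x-x_0|\le\varrho'$. Put
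$$H=\chi^{C_2d}\prod_jg_j\ge0.$$

At every slice of $\mu$ we have $H\le C^L4^{-d}$. For $|x-x_0|>\varrho$ this follows from the choice of $C_2$. Otherwise, the covering property makes one $g_j$ at most $C^L4^{-d}$, while the others are at most $C^L$.

The polynomial $H$ has degree at most $Cd$ and size at most $C^d$. By the hypothesis on $D_n$, its mean under $(\mu',\nu')$ is also at most $C^L4^{-d}$. Since $\nu'\ge\kappa\Psi$, evaluation at the slices of $\mu'$ gives
$$\int_U\prod_jg_j\,d\Psi\le C^L2^{-d}.$$
By Markov's inequality and the pigeonhole principle, some $g_j$ is at most $C^L2^{-d/s}$ on a subset of $U$ of measure at least $\Psi(U)/(2s)$. On that subset, all the functions
$$A\mapsto X_\alpha(\mu',A)-\Xi_{j,\alpha}\bigl(y(x(\theta',A))\bigr),\qquad|\alpha|\le L,$$
are bounded by $C^L2^{-d/(2s)}$. They are holomorphic and bounded by $C^L$ on a fixed complex neighborhood of $U$, so Proposition 4.1 applies. □

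PROOF OF THEOREM 4.1. All joint moments of positive order of the variables $\langle Z_i+\sqrt{-1}Z',y^\alpha\rangle$, taken without conjugation, vanish. Hence $\widehat{\mathsf M}_\gamma$ is unbiased. By Hölder's inequality its variance is at most $(Cn)^n/N$. Since $|\Gamma_n|\le n(2n^2)^n$ and $n^n\le N^{1/20}$,
$$\mathbb E\max_\gamma|\widehat{\mathsf M}_\gamma-\mathsf M_\gamma(\mu,\nu)|\le N^{-3/8+o(1)}$$
uniformly in $(\mu,\nu)$. Outside an event of probability $N^{-1/8+o(1)}$, the pair $(\mu',\nu')=(\hat\mu,\hat\nu)$ therefore satisfies
$$D_n\le\delta:=2N^{-1/4}.\tag{4.2}$$
The loss is bounded, so it suffices to bound $\operatorname{dist}(\mu,\mu')$ under (4.2). For fixed $C$ and $\tau>0$, we have $\delta^\tau\le C^{-n}$ for large $N$. We may apply any orthogonal transformation to $\mu'$ and $\nu'$ simultaneously, since this changes neither $D_n$ nor membership of $\mathcal N_\kappa$.

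(i) Suppose that along a sequence $D_n\to0$ while the distance stays bounded away from zero. Pass to weak limits. The limiting feature sequences are bounded and have the same joint moments, hence the same law. Their supports agree, so $S_F=S_G$. This contradicts Theorem 3.2. Thus (4.2) forces $\operatorname{dist}(\mu,\mu')\to0$ uniformly.

(ii) By compactness it suffices to treat a neighborhood of one nondegenerate measure $\mu_0$. The spaces of matrices $T$ that are admissible in Definition 3.1 for its successive truncations decrease to the scalars. So some truncation $\theta_0$, of order $m$ say, is nondegenerate, and so are all nearby $\theta$.

By Lemma 3.1(a), we can choose $x_0=x(\theta_0,A_0)$ such that $x(\theta_0,\cdot)$ is an immersion at every point of the fiber over $x_0$. Indeed, the values to be avoided form a set of dimension at most two. This fiber is finite, with $s$ points say. Choose $\pi:\mathbb R^K\to\mathbb R^3$ injective on the $s$ corresponding tangent spaces.

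For $\theta$ near $\theta_0$, the map $A\mapsto y(x(\theta,A))$ has local inverses $a_j(\theta,\cdot)$ near these $s$ points. They are analytic and semialgebraic in $(\theta,y)$. After rescaling $\pi$, they are holomorphic and uniformly bounded on the required polydisc. If $\varrho$ is small and $\theta$ is close to $\theta_0$, every $A$ with $|x(\theta,A)-x_0|\le\varrho$ is close to the fiber, and so equals one of the $a_j(\theta,y)$. Thus these maps cover every $\mu$ with $\theta$ near $\theta_0$.

Take $\varrho'$ from Lemma 4.2. Choose small closed semialgebraic balls $U$ about $A_0$ and $\Theta$ about $\theta_0$, such that $|x(\theta',A)-x_0|\le\varrho'$ on $\Theta\times U$. Let $\theta$ lie in the concentric ball of half the radius of $\Theta$. By the proof of (i), for large $N$ we may transform $\mu'$ so that $\theta'\in\Theta$.

Put $B_j(A)=a_j(\theta,y(x(\theta',A)))$. The functions
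$$e_j=\max_{A\in U}|x(\theta',A)-x(\theta,B_j(A))|,\qquad h_j=\min_{R\in\mathsf O(3)}\max_{A\in U}\|B_j(A)-RA\|$$
are continuous and semialgebraic on $\Theta\times\Theta$. By Lemma 3.1(b), $e_j=0$ implies $h_j=0$. Hence $h_j\le Ce_j^\tau$.

For the index $j$ given by Lemma 4.2 we have $e_j\le C^Le^{-cd}$, and so $h_j\le C^Le^{-cd}$ with new constants. The function $X_\alpha(\mu,\cdot)$ is $C|\alpha|$-Lipschitz. Consequently, for some $R\in\mathsf O(3)$,
$$|X_\alpha(\mu',A)-X_\alpha(\mu,RA)|\le C^Le^{-cd},\qquad|\alpha|\le L,\tag{4.3}$$
for all $A\in U$. Proposition 4.1 extends (4.3) to all of $V$, again with new constants. The choice $\alpha=(k,0)$ bounds $G_k-F_k\circ R$ on the sphere, and Lemma 4.1 gives
$$\operatorname{dist}(\mu,\mu')\le C/L+C^Le^{-cd}.$$
Take $d$ to be a small constant multiple of $n$, and $L$ a small constant multiple of $d$. The right-hand side is then $O(1/n)=O(r_N)$.

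(iii) Fix $\mu$, and choose $m$ such that the slices of $F$ are determined by their first $m$ terms. Consider the differences $\mathsf M_\gamma(\mu,\Psi)-\mathsf M_\gamma(\mu',\Psi)$ that involve only features of order at most $m$. They are polynomials in $\theta'$. By Theorem 3.2, their common real zero set is the orbit of $\theta$, and by Hilbert's basis theorem finitely many of them define it. The Łojasiewicz inequality and (4.2) therefore allow us to transform $\mu'$ so that $|\theta'-\theta|\le C\delta^\tau$.

Let $r=\dim S_\theta$. By Lemma 2.1 we can choose $A_0$ so that $S_\theta$ is an $r$-dimensional analytic manifold near $x_0=x(\theta,A_0)$, and $x(\theta,\cdot)$ is a submersion onto it at $A_0$. Choose $\pi$ so that $y$ is a chart of this manifold, and let $a_1$ be an analytic local section in this chart. (If $r=0$, take $a_1$ constant.) After rescaling $\pi$ and shrinking $\varrho$, the single map $a_1$ covers $\mu$, by the choice of $m$.

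For large $N$, Lemma 4.2 applies on a small fixed ball $U$ about $A_0$. On $U$ we have
$$X_\alpha(\mu,A)=X_\alpha\bigl(\mu,a_1(y(x(\theta,A)))\bigr).$$
Replacing $\theta$ by $\theta'$ inside $a_1$ changes the right-hand side by at most $C^L\delta^\tau$. This proves (4.3) with $R=I$, and we conclude as in (ii). □

4.2. *Optimality.* For $M>3/(4\pi)$, let $\mathcal F_M$ be the set of probability densities on $\Delta_3$ bounded by $M$. It is a complete metric space under the $L^2$ distance.

THEOREM 4.2 (Lower bound). *Let the orientations be isotropic. For every nonempty open set $\mathcal O\subset\mathcal F_M$,*
$$\liminf_{N\to\infty}\ r_N^{-1}\inf_{\tilde\mu}\sup_{\rho\in\mathcal O}\mathbb E\operatorname{dist}(\tilde\mu,\rho)>0,$$
*where the infimum is over all estimators. Moreover, for any sequence of estimators and any $r_N'=o(r_N)$, the densities at which the risk is $O(r_N')$ form a meagre subset of $\mathcal F_M$.*

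Nondegeneracy is a weakly open condition. Theorems 4.1(ii) and 4.2 therefore show that *the minimax risk has exact order $r_N$ on every sufficiently small ball about a nondegenerate member of $\mathcal F_M$*. This holds for every $\kappa$, and such members form an open dense set.

PROOF OF THEOREM 4.2. The set $\mathcal O$ contains a polynomial density $\rho_0$, of some degree $m\geq2$, with $0<\rho_0<M$ on $\Delta_3$. After a small perturbation, its second moment matrix $\Sigma$ has distinct eigenvalues, and its mean $v$ has no zero coordinate in the eigenbasis. The map $R\mapsto(Rv,R\Sigma R^\top)$ is then an embedding of $\mathsf O(3)$.

Let $\psi\neq0$ be smooth, invariant under rotations about the $z$-axis, and supported in the open ball away from that axis. With $\varphi$ the azimuth and $L>m$, put
$$h_L=\psi\cos L\varphi,\qquad\rho_\pm=\rho_0\pm\eta h_L.$$
The function $h_L$ is $CL$-Lipschitz and orthogonal to all polynomials of degree less than $L$. For a small fixed $\eta>0$, both $\rho_\pm$ belong to $\mathcal O$ for every such $L$.

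Testing against polynomials of degree at most two gives $W_1(R\rho_+,\rho_-)\ge c\|R-I\|$. On the other hand,
$$\int(R\rho_+-\rho_-)h_L=\eta\bigl(\|h_L\|_2^2+\langle Rh_L,h_L\rangle\bigr)\ge\eta\bigl(\|\psi\|_2^2-CL\|R-I\|\bigr).$$
Use the first bound when $\|R-I\|\geq c_1/L$, with $c_1$ small, and the second otherwise. This gives $\operatorname{dist}(\rho_+,\rho_-)\ge c/L$.

Now let $L=mk_0$ and $t_k^\pm=\mathbb E[\Pi\{\rho_\pm\}(A)^{\otimes k}]$. Expand $\rho_\pm$ in azimuthal frequencies. By invariance of $\Psi$, only products of total frequency zero contribute to $t_k^\pm$. The frequencies of $\rho_0$ are at most $m$ in modulus, while an odd number of factors $h_L$ contributes an odd multiple of $L$. Hence $t_k^+=t_k^-$ for $k<k_0$.

Let $f_\pm$ be the densities of the law of one observation with respect to the law of pure noise. The projections have $L^2$ norm at most $b=2M\sqrt\pi$. The Cameron–Martin formula gives, in $L^2$ of the noise law,
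$$\|f_+-f_-\|^2=\sum_{k\ge k_0}\frac{\|t_k^+-t_k^-\|^2}{\sigma^{2k}k!}\le4\sum_{k\ge k_0}\frac{(b/\sigma)^{2k}}{k!}.$$
For $k_0=\lceil3/r_N\rceil$ this is at most $N^{-3+o(1)}$. The total variation distance between the two laws of the whole sample is then at most $N^{-1/2+o(1)}$. Le Cam's two-point bound gives a risk of at least $c/L$, which is of order $r_N$.

For fixed $N$, the risk of an estimator is continuous on $\mathcal F_M$. The set on which it is at most $jr_N'$ for all $N\ge j$ is therefore closed, and by the first part it has empty interior. Taking the union over $j$ proves the second assertion. □

## 5. Two examples.

5.1. *Distinct shapes with overlapping laws.* Let $\rho_\Sigma$ be the uniform density on the ellipsoid $\{x^\top\Sigma^{-1}x\le1\}$. Its projection depends only on $A^\top\Sigma A$. Take
$$\Sigma=\tfrac16\operatorname{diag}(1,3,6),\qquad\Sigma'=\tfrac16\operatorname{diag}(1,4,6).$$
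Every symmetric $2\times2$ matrix with eigenvalues in $[\frac16,\frac36]\times[\frac46,1]$ is a compression of both. By Lemma 2.1, the two projection laws are not mutually singular, although the densities are centered, bounded and of different shapes. This disproves Theorem 3.1 of [16]. The argument there approximates an arbitrary pairing of orientations by piecewise rigid ones, and the monotone convergence asserted in its display (3.4) need not hold.

The other types also occur. Type I includes two-component radial mixtures that differ only in the separation of their components. For type III, add $\eta\,p(\partial)\psi$ to the uniform density on $\Delta_3$, where $\psi$ is a radial test function and $\eta$ is small. The resulting moment sequence is $\Phi(p)$, with $\Phi$ the same for all $p$ of a given degree.

5.2. *Unbounded support.* Theorem 3.2 applies to all measures on $\mathbb R^3$ that are determined by their moments. Finiteness of all moments is not enough.

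The sets $E_1=\{0,1,4,10,12,17\}$ and $E_2=\{0,1,8,11,13,17\}$ have the same pairwise distances but are not congruent (Bloom [5]). Let $v_j\in\mathbb S^2$ have colatitude $\pi/8$ and longitude $j\pi/20$. No great circle contains three of these points.

Let $b_j$ be rotated copies of one real, even, axially symmetric test function, with $b_j$ supported in $\{1\le|\xi|\le2\}$ and in a narrow double cone about $v_j$. If the cones are narrow enough, no plane through the origin meets three of the supports. Define Schwartz functions by $\hat g_i=\sum_{j\in E_i}b_j$. They are not congruent.

By inclusion–exclusion, any bounded functional of $\hat g_i\circ A$ is a sum of terms involving at most two of the $b_j$. Its mean under $\Psi$ thus depends only on the multiset of angles between the $v_j$. Hence $g_1$ and $g_2$ have the same projection law.

Choose a rapidly decreasing radial function $w\ge|g_1|+|g_2|$. The densities $(w+g_i)/\int w$ have all moments finite, different shapes, and identical projection laws.

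## 6. Concluding remarks.

Consistent reconstruction without knowledge of the angles requires neither a mixture representation, nor isotropy, nor vanishing noise. The rate $r_N$ is a feature of the nonparametric problem, and it does not conflict with the faster rates available in finite-dimensional models. We make no claim that the minimization of (4.1) can be carried out efficiently.

Two questions about rates remain open. The constants in Theorem 4.1(ii) may deteriorate near the degenerate shapes, so we do not know whether the minimax risk over all of $\mathcal P$ is $O(r_N)$. We have shown only that it tends to zero and is at least of order $r_N$. Also, at a degenerate shape with an unknown orientation law, we have proved consistency but no rate.
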